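\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sTr}{sTr}
\DeclareMathOperator{\sdet}{sdet}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{A tableau formula for the 1/2 BPS Wilson loops of\\ $\cN=6$ super Chern-Simons-matter theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We evaluate the 1/2 BPS Wilson loops of the $U(N)_k\times U(M)_{-k}$ supermatrix model exactly in terms of partition functions, at finite $N$, $M$ and $k$. For every Young diagram whose hooks are shorter than $k/2$, the grand canonical expectation value is a sum over tableaux in which each box carries a ratio of four grand partition functions. The same calculation proves the $q$-Painlev\'e bilinear relation conjectured by Grassi, Hatsuda and Mari\~no, and the two-mass extension conjectured by Nosaka. At integer level we also find an algebraic equation for the fundamental loop. It yields, with an error bound, the M-theory limit of the loop in all these representations, which had been inferred from numerical data.
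\end{abstract}

\section{Introduction}

The $\cN=6$ Chern-Simons-matter theory with gauge group $U(N)_k\times U(M)_{-k}$ \cite{ABJM,ABJ} is one of the few places where M-theory can be compared with an exact calculation. Its most symmetric Wilson loop was constructed by Drukker and Trancanelli \cite{DT}. They labeled it by a representation of $U(N|M)$ and, using the localization of \cite{KWY}, expressed its expectation value as the average of a character in a supermatrix model. Our subject is the evaluation of this average.

At large $N$ much is known. The planar solution \cite{MP} has been extended to many related observables, most recently in \cite{Preti}. At fixed $k$ the Fermi gas \cite{Fermi} gives the fundamental and multiply wound loops as ratios of Airy functions \cite{KMSS}, which have been compared with the quantum M2-brane \cite{M2}. A corresponding formula for general representations was extracted from numerical data in \cite{HHMO,HO}.

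The exact results are of two kinds. The first are determinant identities, which reduce a general representation to simpler ones or to matrix elements of the resolvent of an integral operator \cite{HHMO,MM,Giambelli,FM}. These building blocks are left to be computed. The second kind expresses loops through partition functions. Hatsuda and Okuyama \cite{HO} observed that the fundamental loop at $M=N$ is the partition function of the $U(N-1)\times U(N+1)$ theory, and that certain rectangles can similarly be traded for a change of ranks (see \cite{KM} for a derivation). Boldis, Korchemsky and Testa \cite{BKT} related the multiply wound loops at $M=N$ to the grand partition function. To our knowledge no formula of this kind is available for a general diagram, or even for the fundamental loop at general $M-N$.

There is a related open problem for the partition function itself. Grassi, Hatsuda and Mari\~no \cite{GHM} conjectured functional equations connecting different values of $M-N$, which lead to the bilinear form of the $q$-Painlev\'e III$_3$ equation \cite{BGT}. Nosaka \cite{Nosaka} proposed an extension with two masses, tested it at low ranks for $k\le6$, and combined it with dualities into a recursion for the partition function. Bilinear relations of this type have been proved for a different Fredholm determinant \cite{Gav}, but we know of no proof for the matrix model.

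We solve the two problems together. The supermatrix model obeys Hirota identities for any choice of one-body weights, as is familiar for integrals of this type \cite{JM,BS,FM}. These identities involve insertions of superdeterminants. For the Gaussian weights of Chern-Simons theory such an insertion can be undone by shifting all the eigenvalues, and the identities then close. One of them gives the bilinear relation at one value of its spectral parameter, and a solvable recursion for the Wilson loops at another.

Section~\ref{sec:model} sets up these identities and proves the bilinear relation \eqref{bilinear}. In Section~\ref{sec:loop} we obtain the main result, the tableau formula \eqref{main}. In Section~\ref{sec:strong} we specialize to integer level and derive the strong coupling behavior \eqref{strong}. Section~\ref{sec:disc} discusses what is left open, and an appendix justifies our treatment of the oscillatory integrals.

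\section{The supermatrix model}
\label{sec:model}

We start from the matrix model of \cite{KWY,DT}, deformed by two real masses as in \cite{Nosaka},
\begin{multline}
Z_{N,M}[\cO]=\frac{1}{N!\,M!}\int\prod_{a=1}^N d\lambda_a\,e^{i\pi k\lambda_a^2}
\prod_{\hat a=1}^M d\hat\lambda_{\hat a}\,e^{-i\pi k\hat\lambda_{\hat a}^2}\\
\times\frac{\prod_{a<b}4\sinh^2\pi(\lambda_a-\lambda_b)\prod_{\hat a<\hat b}4\sinh^2\pi(\hat\lambda_{\hat a}-\hat\lambda_{\hat b})}
{\prod_{a,\hat a}\prod_{i=1,2}2\cosh\pi(\lambda_a-\hat\lambda_{\hat a}+m_i)}\;\cO\,.
\label{Z}
\end{multline}
The conformal theory has $m_1=m_2=0$. Until Section~\ref{sec:strong} the level is any positive real number. The integral is defined by including a factor $e^{-\epsilon\lambda^2}$ for each eigenvalue of either node and sending $\epsilon\to0^+$. We use the notation
\begin{equation}
q^\alpha=e^{2\pi i\alpha/k},\quad t_i=e^{2\pi m_i},\quad t=\sqrt{t_1t_2}\,,\quad
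x_a=e^{2\pi\lambda_a},\quad y_{\hat a}=-e^{2\pi\hat\lambda_{\hat a}},
\end{equation}
and introduce the supermatrices $U_i=\diag(t_ix_a\,|\,y_{\hat a})$.

The loop labeled by a Young diagram $R$ is the insertion of the super Schur function $s_R=\sTr_RU_1$. At zero mass this is the prescription of \cite{DT}. We write $R'$ for the transposed diagram and $|R|$ for the number of boxes. The box $b$ in row $i$ and column $j$ has content $c(b)=j-i$ and hook length $h(b)$. Throughout we assume that the longest hook of a nonempty diagram obeys
\begin{equation}
h_R\equiv R_1+R'_1-1<k/2\,.
\label{range}
\end{equation}
This is the known convergence condition: for a hook diagram the integral has a pole at $k=2h_R$ already when $N=M=1$ \cite{HHMO,HO}. In the appendix we show that \eqref{range} guarantees the existence of the limit $\epsilon\to0$ for all $N$ and $M$, and that the limit is continuous in $k$.

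We fix $\ell=M-N$, which may have either sign, and define
\begin{equation}
\Xi_\ell[\cO](\kappa)=\sum_{N\ge\max(0,-\ell)}\kappa^NZ_{N,N+\ell}[\cO]\,,\qquad
W_R(\kappa)=\frac{\Xi_\ell[s_R](\kappa)}{\Xi_\ell(\kappa)}\,.
\end{equation}
An omitted insertion means $\cO=1$. These are formal series in $\kappa$ for now. The expectation value at fixed ranks is the coefficient of $\kappa^N$ in $\Xi_\ell W_R$, divided by $Z_{N,N+\ell}$.

\subsection{Shifting the eigenvalues}

Let $\sigma=\prod_ax_a/\prod_{\hat a}|y_{\hat a}|$. A real power $\sigma^\alpha$ can be absorbed by completing the squares,
\begin{equation}
e^{\pm(i\pi k\lambda^2+2\pi\alpha\lambda)}=q^{\pm\alpha^2/2}\,e^{\pm i\pi k(\lambda-i\alpha/k)^2}.
\end{equation}
The levels are opposite, so both sets of eigenvalues move by the same amount and the interaction in \eqref{Z} is unchanged. Hence
\begin{equation}
Z_{N,M}[\sigma^\alpha\,\cO(x,y)]=q^{-\ell\alpha^2/2}\,Z_{N,M}[\cO(q^\alpha x,q^\alpha y)]\,.
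\label{shift}
\end{equation}
The appendix proves this for all the insertions we use.

It is convenient to have one-body weights which do not depend on $\ell$. With $\Delta$ the Vandermonde determinant, we set
\begin{equation}
\tau_\ell[\cO]=\sum_{M-N=\ell}\frac{\kappa^N}{N!\,M!}\int\prod_ad\nu(x_a)\prod_{\hat a}d\hat\nu(y_{\hat a})
\prod_{i=1,2}\frac{\Delta(t_ix)\Delta(y)}{\prod_{a,\hat a}(t_ix_a-y_{\hat a})}\;\cO\,,
\label{tau}
\end{equation}
where $d\nu=t\,x\,e^{i\pi k\lambda^2}d\lambda$ and $d\hat\nu=|y|\,e^{-i\pi k\hat\lambda^2}d\hat\lambda$. Writing out the hyperbolic functions, one sees that the integrand of \eqref{Z} is that of \eqref{tau} times $(t^N\sigma)^\ell$. We also need
\begin{equation}
D_i(z)=\sdet(z-U_i)=\frac{\prod_a(z-t_ix_a)}{\prod_{\hat a}(z-y_{\hat a})}\,,\qquad
d_i=D_i(0)=(-t_i)^N\sigma\,.
\end{equation}
Since $s_R$ is homogeneous of degree $|R|$, equation \eqref{shift} gives
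\begin{equation}
\tau_\ell[d_1^{\,a}d_2^{\,b}s_R](\kappa)=q^{\alpha|R|-\ell\alpha^2/2}\;
\Xi_\ell[s_R]\big((-t_1)^a(-t_2)^bt^{-\ell}\kappa\big)\,,\qquad\alpha=a+b-\ell\,.
\label{dict}
\end{equation}
Inserting $d_i$ therefore only rescales the fugacity and produces a phase.

\subsection{Exchanging an eigenvalue}

The identities of this subsection hold for arbitrary complex weights on $x>0$ and $y<0$ whose positive and negative moments all converge absolutely. We use them at $\epsilon>0$, and clear any denominators before removing the regulator.

Take points $u_j$ and $u'_j$, each either non-real or zero, and put
\begin{equation}
g(z)=\prod_j(u_j-z)\,,\quad G=\prod_jD_1(u_j)\,,\qquad
f(z)=\prod_j(u'_j-z)\,,\quad F=\prod_jD_2(u'_j)\,.
\end{equation}
We claim that for all $\ell$ and $\ell'$
\begin{equation}
\oint\frac{dz}{g(z)}\,\tau_\ell[FD_1(z)]\;\tau_{\ell'}\!\Big[\frac{G}{D_1(z)}\Big]
=\oint\frac{dz}{f(z)}\,\tau_{\ell-1}\!\Big[\frac{F}{D_2(z)}\Big]\,\tau_{\ell'+1}[GD_2(z)]\,.
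\label{master}
\end{equation}
Here $\oint$ is the sum of the residues at infinity and at the zeros of $g$ or $f$ respectively, taken before integrating over the eigenvalues. This is a form of the bilinear identity of the two-component KP hierarchy \cite{JM}, and it has a short direct proof.

For fixed eigenvalues each integrand is rational in $z$, so it is enough to compare the residues that were left out. These lie at the eigenvalues. Adding an eigenvalue $x=\zeta$ to a configuration multiplies the interaction in \eqref{tau} by $D_1(t_1\zeta)D_2(t_2\zeta)$, and multiplies $G$ and $F$ by $g(t_1\zeta)$ and $f(t_2\zeta)$. Adding $y=\zeta$ divides these three quantities by $D_1(\zeta)D_2(\zeta)$, $g(\zeta)$ and $f(\zeta)$.

On the left of \eqref{master} the omitted poles are at $z=t_1x_a$ in the second factor and at $z=y_{\hat a}$ in the first. We call the eigenvalue at the pole $\zeta$ and separate it from the others. The number of ways of choosing it converts $1/N!$ to $1/(N-1)!$, or $1/M!$ to $1/(M-1)!$. By the rules just given, the omitted residues add up to
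\begin{equation}
\kappa\int d\nu(\zeta)\,\tau_\ell[FD_1(t_1\zeta)]\,\tau_{\ell'+1}[GD_2(t_2\zeta)]
+\int\frac{d\hat\nu(\zeta)}{f(\zeta)g(\zeta)}\,\tau_{\ell-1}\!\Big[\frac{F}{D_2(\zeta)}\Big]\,\tau_{\ell'}\!\Big[\frac{G}{D_1(\zeta)}\Big].
\label{residues}
\end{equation}
These integrals converge absolutely, because $x$ and $y$ have opposite signs. On the right of \eqref{master} the omitted poles are at $z=t_2x_a$ in the first factor and at $z=y_{\hat a}$ in the second. They give the first and second terms of \eqref{residues} respectively, which proves the claim.

We need two special cases. For the first take $\ell'=\ell$, $g=u-z$ and $f=u'-z$. Since $D_i(z)\sim z^{-\ell}$ inside $\tau_\ell$, the left side has residues at $u$ and at infinity, and the right side only at $u'$. The result is the Hirota--Miwa equation
\begin{equation}
\tau_\ell\;\tau_\ell[D_1(u)D_2(u')]-\tau_\ell[D_1(u)]\,\tau_\ell[D_2(u')]
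=\tau_{\ell-1}\;\tau_{\ell+1}[D_1(u)D_2(u')]\,.
\label{HM}
\end{equation}

For the second we write $\vev{\cO}_\ell=\tau_\ell[\cO]/\tau_\ell$ and $p_\ell(u)=\vev{D_1(u)}_\ell$. Take $f=1$, let $g$ have $n$ distinct zeros, and replace $(\ell,\ell')$ by $(\ell-n+1,\ell)$. The integrand on the right decays as $z^{-n-1}$ and contributes nothing, so
\begin{equation}
\Big\langle\prod_{j=1}^nD_1(u_j)\Big\rangle_\ell
=\sum_{j=1}^n\frac{p_{\ell-n+1}(u_j)}{\prod_{i\ne j}(u_j-u_i)}\Big\langle\prod_{i\ne j}D_1(u_i)\Big\rangle_\ell\,.
\end{equation}
This is the expansion of a determinant along its first column. Induction on $n$ gives the Christoffel formula
\begin{equation}
\prod_{i<j}(u_i-u_j)\,\Big\langle\prod_{j=1}^nD_1(u_j)\Big\rangle_\ell=\det\big[p_{\ell-n+j}(u_i)\big]_{i,j=1}^n\,.
\label{Chr}
\end{equation}

\subsection{The partition function}

Setting $u=u'=0$ in \eqref{HM} gives
\begin{equation}
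\tau_\ell\,\tau_\ell[d_1d_2]-\tau_\ell[d_1]\,\tau_\ell[d_2]=\tau_{\ell-1}\,\tau_{\ell+1}[d_1d_2]\,.
\end{equation}
We remove the regulator and apply \eqref{dict}. All three terms acquire the phase $q^{-\ell(\ell-1)^2}$, and the first has an additional $q^{-\ell}$. After rescaling $\kappa\to t^{\ell-1}\kappa$ we find
\begin{equation}
\boxed{\;\Xi_{\ell-1}(\kappa)\,\Xi_{\ell+1}(\kappa)
=q^{-\ell}\,\Xi_\ell(t\kappa)\,\Xi_\ell(\kappa/t)-\Xi_\ell(-t_1\kappa/t)\,\Xi_\ell(-t_2\kappa/t)\;}
\label{bilinear}
\end{equation}
for all real $k>0$, all integers $\ell$ and all real masses. This is the relation conjectured in \cite{Nosaka}.\footnote{The masses of that paper are $-2\pi m_1$ and $2\pi m_2$, and its grand partition function is $(-1)^{\ell(\ell-1)/2}\,\Xi_\ell\big((-t_2/t)^\ell\kappa\big)$.} At zero mass it is the $q$-Painlev\'e equation of \cite{GHM,BGT}.

At $\kappa=0$ and $\ell\ge1$ it reduces to $Z_{0,\ell-1}Z_{0,\ell+1}=(q^{-\ell}-1)Z_{0,\ell}^2$, with $Z_{0,0}=1$ and $Z_{0,1}=e^{-i\pi/4}/\sqrt k$. Since $Z_{\ell,0}$ is the complex conjugate of $Z_{0,\ell}$, the series $\Xi_\ell$ is nonzero whenever $|\ell|\le k$, and for every $\ell$ if $k$ is irrational.

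We also record a known fact, which will not be needed for the tableau formula. At zero mass, integer $k$ and $0\le\ell\le k$, the grand partition function is the Fredholm determinant of a positive trace class operator \cite{Fermi,closed},
\begin{equation}
\Xi_\ell(\kappa)=Z_{0,\ell}\prod_{n\ge0}\big(1+(-i)^\ell\kappa\,e^{-E_n(\ell)}\big)\,,\qquad E_n(\ell)\in\mathbb R\,.
\label{Fredholm}
\end{equation}
Negative $\ell$ is reached by complex conjugation, which exchanges the two nodes. At zero mass
\begin{equation}
\Xi_{-\ell}[s_{R'}](\kappa)=\kappa^\ell\;\overline{\Xi_\ell[s_R](\bar\kappa)}\,.
\label{conj}
\end{equation}

\section{The loop}
\label{sec:loop}

We return to \eqref{HM} with $u'=0$, and this time expand around $u=\infty$. Everything will be expressed through the ratio
\begin{equation}
\Gamma_\ell(\kappa)=\frac{\Xi_{\ell-1}(t\kappa)\;\Xi_{\ell+1}(-t_2\kappa/t)}{\Xi_\ell(\kappa)\;\Xi_\ell(-t_2\kappa)}\,.
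\label{Gamma}
\end{equation}

\subsection{A single column}

Let $\tilde p_\ell(u)=\tau_\ell[d_2D_1(u)]/\tau_\ell[d_2]$. Dividing \eqref{HM} by $\tau_\ell\,\tau_\ell[d_2]$ gives
\begin{equation}
p_\ell(u)=\tilde p_\ell(u)-\beta_\ell\,\tilde p_{\ell+1}(u)\,,\qquad
\beta_\ell=\frac{\tau_{\ell-1}\,\tau_{\ell+1}[d_2]}{\tau_\ell\,\tau_\ell[d_2]}\,.
\label{three}
\end{equation}
At $\epsilon>0$ we may expand under the integral as $u\to i\infty$. The coefficients are the antisymmetric loops,
\begin{equation}
p_\ell(u)\sim u^{-\ell}\sum_{n\ge0}e^{(\ell)}_n\,(-u)^{-n}\,,\qquad e^{(\ell)}_n=\vev{s_{(1^n)}}_\ell\,.
\label{expand}
\end{equation}
We compare the coefficients with $n<k/2$ in \eqref{three} and then let $\epsilon\to0$. By \eqref{dict}, the coefficients of $\tilde p_\ell$ become $q^ne_n^{(\ell)}(-t_2\kappa)$, and
\begin{equation}
\vev{s_R}_\ell(\kappa)=q^{-\ell|R|}\,W_R(t^{-\ell}\kappa)\,,\qquad
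\beta_\ell(\kappa)=q^{\frac12-\ell}\,\Gamma_\ell(t^{-\ell}\kappa)\,.
\label{convert}
\end{equation}
We obtain the closed recursion
\begin{equation}
e^{(\ell)}_n(\kappa)-q^n\,e^{(\ell)}_n(-t_2\kappa)=q^{n-1}\,\beta_\ell(\kappa)\,e^{(\ell+1)}_{n-1}(-t_2\kappa)\,,\qquad e_0^{(\ell)}=1\,.
\label{rec}
\end{equation}

The left side multiplies the coefficient of $\kappa^N$ by $1-q^n(-t_2)^N$. This never vanishes, because $q^n$ is not real for $0<n<k/2$. The solution is therefore unique, and it is
\begin{equation}
e^{(\ell)}_n(\kappa)=\sum_{0\le T_1<\dots<T_n}\;\prod_{i=1}^nq^{T_i}\,\beta_{\ell+i-1}\big((-t_2)^{T_i}\kappa\big)\,.
\label{column}
\end{equation}
Indeed, the terms with $T_1>0$ add up to $q^ne_n^{(\ell)}(-t_2\kappa)$, and those with $T_1=0$ to the right side of \eqref{rec}.

At each order in $\kappa$ the sums in \eqref{column} are geometric, and they are understood as follows. We weight each term by $\varrho^{\sum T_i}$ with $\varrho$ small, do the sums, and continue to $\varrho=1$. The weighted sums obey \eqref{rec} with $q^n$ and $q^{n-1}$ replaced by $(\varrho q)^n$ and $(\varrho q)^{n-1}$. They are thus rational in $\varrho$ and regular at $\varrho=1$.

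For $n=1$ and zero mass the summand depends on $\kappa$ only through the parity of $T_1$. The fundamental loop of the conformal theory is then, for any difference of ranks,
\begin{equation}
W_\square(\kappa)=\frac{i}{2\sin\frac{2\pi}{k}}\;
\frac{q^{-\frac12}\,\Xi_{\ell-1}(\kappa)\,\Xi_{\ell+1}(-\kappa)+q^{\frac12}\,\Xi_{\ell-1}(-\kappa)\,\Xi_{\ell+1}(\kappa)}{\Xi_\ell(\kappa)\,\Xi_\ell(-\kappa)}\,.
\label{fund}
\end{equation}

At $\ell=0$ this can be compared with known results. The lowest order in $\kappa$ gives $Z_{1,1}[s_\square]=1/(2k\cos\frac\pi k)$, while \eqref{bilinear} gives $Z_{1,1}=1/4k$. The loop normalized to one at $k=\infty$ is $1/\cos\frac\pi k$, in agreement with the perturbative expansion in \cite{DT}. To all orders, \eqref{Fredholm} and \eqref{conj} imply $\Xi_{-1}(\kappa)=i\kappa\,\Xi_1(-\kappa)$. The numerator of \eqref{fund} then factorizes by \eqref{bilinear} with $\ell=1$, and
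\begin{equation}
\Xi_0[s_\square](\kappa)=-\frac{q^{1/2}\,\kappa\;\Xi_2(-\kappa)}{2\sin\frac{2\pi}{k}}\,.
\end{equation}
This is the open-closed relation of \cite{HO}.

\subsection{General diagram}

We now take $n=R_1$ in \eqref{Chr} and expand all the $u_j$ around infinity. On the left we use the dual Cauchy identity
\begin{equation}
\prod_{j=1}^nu_j^\ell D_1(u_j)=\sum_S(-1)^{|S|}\,s_{S'}(u_1^{-1},\dots,u_n^{-1})\,\sTr_SU_1\,,
\end{equation}
and write the ordinary Schur function $s_{S'}$ as a ratio of alternants. On the right we use \eqref{expand}. The coefficient of the alternant belonging to $R'$ is
\begin{equation}
\vev{s_R}_\ell=\det\Big[e^{(\ell+1-j)}_{R'_i-i+j}\Big]_{i,j=1}^{R_1}\,,
\label{JT}
\end{equation}
where $e_n^{(\ell)}=0$ for $n<0$. A Jacobi--Trudi identity with shifted ranks was found at zero mass in \cite{FM}. No entry of \eqref{JT} has degree above $h_R$, so we may remove the regulator and substitute \eqref{column}.

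The determinant can be expanded by the lattice path method of \cite{GV}, as is done for Schur functions with content-dependent weights in \cite{ninth}. Consider paths through the points $(c,T)$ with two kinds of steps,
\begin{equation}
\begin{aligned}
(c,T)&\to(c,T+1)&&\text{with weight }1\,,\\
(c,T)&\to(c-1,T+1)&&\text{with weight }(\varrho q)^T\beta_{\ell-c}\big((-t_2)^T\kappa\big)\,.
\end{aligned}
\end{equation}
By \eqref{column}, the $(i,j)$ entry of \eqref{JT} is the sum over paths from $(j-1,0)$ to $(i-1-R'_i,\infty)$. Intersecting families cancel in the determinant, and in the remaining ones the $j$-th path has $R'_j$ steps of the second kind. We write the times $T$ of these steps down the $j$-th column of $R$. The entries increase strictly along columns, and the paths are disjoint exactly when the entries increase weakly along rows. The value of $c$ at each such step is the content of its box.

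Converting to $W_R$ with \eqref{convert}, we arrive at
\begin{equation}
\boxed{\;W_R(\kappa)=\sum_{T}\;\prod_{b\in R}q^{\,T(b)+c(b)+\frac12}\;
\Gamma_{\ell-c(b)}\Big((-t_2)^{T(b)}\,t^{\,c(b)}\,\kappa\Big)\;}
\label{main}
\end{equation}
where $T$ runs over the semistandard tableaux of shape $R$ with entries $0,1,2,\dots$, summed as explained after \eqref{column}.

We have thus shown that \eqref{main} holds for every $\ell$, all real masses and every diagram obeying \eqref{range}, provided the series $\Xi_{\ell-c(b)}$ in its denominators are nonzero. This is automatic if $k$ is irrational, or if $|\ell-c(b)|\le k$ for all boxes. In any other case $Z_{N,M}[s_R]$ is the limit of the values given by \eqref{main} at nearby irrational $k$.

In the conformal theory the argument of $\Gamma$ is $(-1)^{T(b)}\kappa$. The sum is then a polynomial of degree $|R|$ in the $2h_R$ functions $\Gamma_{\ell-c}(\pm\kappa)$, with coefficients rational in $q^{1/2}$.

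As a check, take zero mass, $\ell=-N$ and $\kappa\to0$, which leaves pure $U(N)$ Chern-Simons theory. Then $\Gamma_{-N-c}(0)=1-q^{N+c}$ does not depend on $T$, and for a diagram with at most $N$ rows
\begin{equation}
W_R(0)=q^{\frac12|R|+\sum_bc(b)+\sum_i(i-1)R_i}\prod_{b\in R}\frac{1-q^{N+c(b)}}{1-q^{h(b)}}\,.
\end{equation}
This is the hook-content formula for the unknot at framing one. Equation \eqref{main} extends it to the theory with matter.

\section{Strong coupling}
\label{sec:strong}

From now on the masses vanish, $k\ge3$ is an integer and $|\ell|<k$. We write $D=D_1=D_2$. The M-theory regime is
\begin{equation}
\kappa=i^\ell e^\mu\,,\qquad\mu\to+\infty\,,
\label{ray}
\end{equation}
where the phase compensates the one in \eqref{Fredholm}. The denominators in \eqref{main} have infinitely many zeros on this ray, so we first rewrite the solution in variables that remain under control.

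\subsection{Two difference equations}

Define
\begin{equation}
r=\frac{\Xi_\ell(-\kappa)}{\Xi_\ell(\kappa)}\,,\qquad
\hat r=\frac{\Xi_{\ell+1}(-\kappa)}{\Xi_{\ell+1}(\kappa)}\,,\qquad
w=(1-q^2)\,W_\square\,.
\end{equation}
Equations \eqref{bilinear} and \eqref{fund} become
\begin{equation}
\Gamma_\ell(\kappa)=(q^{-\ell}-r^2)\,\frac{\hat r}{r}\,,\qquad
w=q^{\frac12}\,\Gamma_\ell(\kappa)+q^{\frac32}\,\Gamma_\ell(-\kappa)\,.
\label{Gw}
\end{equation}
We put $u=e^{2\pi\xi}=-q^{-\ell}/v$ and consider
\begin{equation}
\phi=u^\ell p_\ell(u)\,,\qquad\chi=u^{\ell+1}p_{\ell+1}(u)\,.
\end{equation}
At each order in $\kappa$ these extend to entire functions of $\xi$, as shown in the appendix. The notation $v\to qv$ stands for $\xi\to\xi-i/k$. The linear equations \eqref{L} and \eqref{cL} below hold for these functions and, by the same derivation, for the coefficients $\phi_n$ and $\chi_n$ of $v^n$ defined by \eqref{expand}, with $n<k/2$. Note that $\phi_n=W_{(1^n)}$.

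One relation between $\phi$ and $\chi$ is \eqref{three}. A second comes from \eqref{Chr} with $n=2$, $u_2=0$ and $\ell\to\ell+1$, on evaluating $p_\ell(0)$ and $p_{\ell+1}(0)$ by \eqref{dict}:
\begin{equation}
u\,\tilde p_{\ell+1}(u)=p_\ell(u)-q^{-2\ell-\frac12}\,\frac{r}{\hat r}\;p_{\ell+1}(u)\,.
\end{equation}
By \eqref{shift}, passing from $p$ to $\tilde p$ in $\phi$ and $\chi$ amounts to $(v,\kappa)\to(qv,-\kappa)$. The two relations therefore read
\begin{equation}
\begin{pmatrix}\phi\\ \chi\end{pmatrix}\!(qv,-\kappa)=
\begin{pmatrix}1&-q^{\frac12}\Gamma_\ell(\kappa)\,v\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&q^{-\ell-\frac12}\frac{r}{\hat r}\,v\end{pmatrix}
\begin{pmatrix}\phi\\ \chi\end{pmatrix}\!(v,\kappa)\,.
\label{L}
\end{equation}
Reversing the sign of $\kappa$ inverts $r$ and $\hat r$. Applying \eqref{L} twice and using \eqref{Gw}, we find that the shift $v\to q^2v$ at fixed $\kappa$ acts by the matrix
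\begin{equation}
\cL(v)=\begin{pmatrix}
1-wv+q^2(1-q^{-\ell}r^2)v^2\;&\;q^{-\ell}(r^2-q^{-\ell})v^2+q^{\frac32-\ell}(1-q^{-\ell}r^2)\frac{r}{\hat r}v^3\\[2pt]
1+q^{\frac12}r\hat r\,v&q^{-\ell}r^2v^2
\end{pmatrix},
\label{cL}
\end{equation}
whose determinant is $q^{-2\ell}v^2$. All negative powers of $r$ have been absorbed into $w$.

Since $q^k=1$, the shift $\xi\to\xi-2i$ acts by $\cT=\cL(q^{2k-2}v)\cdots\cL(q^2v)\cL(v)$. This matrix is periodic under the same shift and has determinant $v^{2k}$. The Cayley--Hamilton theorem gives
\begin{equation}
\phi(\xi-2i)+v^{2k}\,\phi(\xi+2i)=\tr\cT\;\phi(\xi)\,.
\label{CH}
\end{equation}

A second equation of this form follows from the discontinuities in $u$.\footnote{At $\ell=0$, the consistency of a Baxter equation with a shift relation at integer $k$ was used in \cite{BKT}, starting from the Fermi gas. Our argument follows the same idea, with a different derivation of both equations.} Partial fractions, with the residues computed as in \eqref{residues}, give at $\epsilon>0$
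\begin{equation}
\tau_\ell[D(z)]\simeq\int\frac{d\hat\nu(\zeta)}{z-\zeta}\,\tau_{\ell-1}[1/D(\zeta)]\,,\qquad
\tau_{\ell-1}[1/D(z)]\simeq\kappa\int\frac{d\nu(\zeta)}{z-\zeta}\,\tau_\ell[D(\zeta)]\,,
\end{equation}
up to polynomials in $z$. Let $P(\xi)=\tau_\ell[D(e^{2\pi\xi})]$ and $Q(\xi)=\tau_{\ell-1}[1/D(-e^{2\pi\xi})]$. Taking the jumps across the two half-lines and letting $\epsilon\to0$, we get
\begin{equation}
\begin{aligned}
P(\xi+\tfrac i2)-P(\xi-\tfrac i2)&=-i\,e^{-i\pi k\xi^2}\,Q(\xi)\,,\\
Q(\xi-\tfrac i2)-Q(\xi+\tfrac i2)&=-i\kappa\,e^{i\pi k\xi^2}\,P(\xi)\,,
\end{aligned}
\end{equation}
first for real $\xi$ and then everywhere by analyticity. We eliminate $Q$ and note that $\phi/P$ has period $i$. With $X=e^{\pi k\xi}$ and $K=e^{i\pi k/4}\kappa$ the result is
\begin{equation}
X\phi(\xi-i)+X^{-1}\phi(\xi+i)=(X+X^{-1}+K)\,\phi(\xi)\,.
\end{equation}
The shifts $\xi\to\xi\pm i$ multiply $X$ by $\eta=(-1)^k$. Iterating once gives
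\begin{equation}
X^2\phi(\xi-2i)+X^{-2}\phi(\xi+2i)=\big[(X+X^{-1}+K)(X+X^{-1}+\eta K)-2\big]\,\phi(\xi)\,.
\end{equation}
Now $X^{-2}=\eta v^k$ and $\phi$ is not identically zero, so comparison with \eqref{CH} yields
\begin{equation}
\tr\cT=1+i^k\kappa^2\,v^k+v^{2k}+(1+\eta)\,K\,(X^{-1}+X^{-3})\,.
\label{trace}
\end{equation}
The last term is present only for even $k$, where it is a combination of $v^{k/2}$ and $v^{3k/2}$.

We can test \eqref{cL} and \eqref{trace} against \cite{BKT}. The order $v^2$ of the first row of \eqref{cL} gives
\begin{equation}
W_{(1,1)}=\frac{W_\square^2-q^{-\ell}r^2}{1+q^2}+\frac{q^{-2\ell}-q^2}{1-q^4}\,.
\end{equation}
At $\ell=0$ this and \eqref{conj} give the doubly wound loop $W_{(2)}-W_{(1,1)}=i\tan\frac{2\pi}{k}\,(W_\square^2+1-r^2)$. For $k=4$ and $\ell=0$, the order $v^2$ of \eqref{trace} is $4W_\square^2=\kappa-4+4r^2$. These are equations (1.4) and (1.3) of the first paper in \cite{BKT}.

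\subsection{Large chemical potential}

By \eqref{Fredholm} and \eqref{conj}, the series $r$, $\hat r$ and $w$ define meromorphic functions of $\kappa$. The relations below show that the same is true of every $W_R$, and we use the same symbols for these functions. On the ray \eqref{ray} the factors of $\Xi_\ell$ are $1+e^{\mu-E_n}$ and those of $\Xi_{\ell+1}$ are $1-ie^{\mu-E_n}$. Therefore
\begin{equation}
|r|\le1\,,\qquad|\hat r|=1\,,
\end{equation}
and all the coefficients in \eqref{cL} except $w$ are bounded uniformly in $\mu$. We need no information about the energies other than their reality.

The coefficient of $v^k$ in $\tr\cT$ is a polynomial in $w$ with leading term $(-w)^k$. A term of order $w^{k-1}$ would require a second term linear in $v$ in the upper left entry of $\cL$, and there is none. Equation \eqref{trace} thus gives the algebraic equation
\begin{equation}
(-w)^k+\sum_{j=0}^{k-2}c_j(r,\hat r)\,w^j=i^k\kappa^2\,,
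\label{alg}
\end{equation}
where the $c_j$ are polynomials in $r$ and $\hat r^{\pm1}$. It follows that $w$ has no poles on the ray and that
\begin{equation}
|w|=2\sin\tfrac{2\pi}{k}\,|W_\square|=e^{2\mu/k}\big(1+O(e^{-4\mu/k})\big)\,.
\label{w}
\end{equation}

Next we consider a column. The two rows of \eqref{cL} give
\begin{equation}
\begin{aligned}
(1-q^{2n})\,\phi_n&=w\,\phi_{n-1}+O\big(|\phi_{n-2}|+|\chi_{n-2}|+|\chi_{n-3}|\big)\,,\\
q^{2n}\chi_n&=\phi_n+O\big(|\phi_{n-1}|+|\chi_{n-2}|\big)\,.
\end{aligned}
\end{equation}
By induction, for $n<k/2$ we have $\chi_n=O(w^n)$ and the first of the estimates
\begin{equation}
W_{(1^n)}=\frac{w^n}{\prod_{j=1}^n(1-q^{2j})}+O(w^{n-2})\,,\qquad
W_{(n)}=\frac{q^{n(n-1)}\,w^n}{\prod_{j=1}^n(1-q^{2j})}+O(w^{n-2})\,.
\label{rowcol}
\end{equation}
The second follows by applying the first at $(-\ell,\bar\kappa)$ and using \eqref{conj}. In the same way, the bound on $\chi_n$ shows that $\vev{s_{(1^n)}}_{\ell+1}$ and $\vev{s_{(n)}}_{\ell-1}$ are both $O(w^n)$.

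To treat the product of a row and a column, we use \eqref{HM} with a factor $1/D(u')$ absorbed into the weights, and expand at large $u$ and $u'$. For $m+n<k/2$ this gives
\begin{equation}
\vev{s_{(1^m)}s_{(n)}}_\ell-\vev{s_{(1^m)}}_\ell\,\vev{s_{(n)}}_\ell
=\frac{\tau_{\ell-1}\tau_{\ell+1}}{\tau_\ell^2}\;\vev{s_{(1^{m-1})}}_{\ell+1}\,\vev{s_{(n-1)}}_{\ell-1}\,.
\end{equation}
The regulator can be removed because $s_{(1^m)}s_{(n)}$ is a sum of two hooks of size $m+n$. By \eqref{bilinear} the ratio on the right has modulus $|q^{-\ell}-r^2|\le2$. The average therefore factorizes up to $O(w^{m+n-2})$.

A hook is a linear combination of such products,
$s_{(a+1,1^b)}=\sum_{j=0}^b(-1)^js_{(a+1+j)}s_{(1^{b-j})}$.
A general diagram, with Frobenius coordinates $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, obeys the Giambelli identity $W_R=\det[W_{(a_i+1,1^{b_j})}]$ \cite{HHMO,Giambelli}.\footnote{This identity is also a formal consequence of \eqref{JT} \cite{ninth}. Once the powers of $\Xi_\ell$ are cleared, it extends from irrational to integer $k$ by continuity.} Up to $O(w^{|R|-2})$, then, $W_R$ is obtained by giving rows and columns their leading values \eqref{rowcol} in the Schur function $s_R$. Those values are the principal specialization of $s_{R'}$ at $w,wq^2,wq^4,\dots$, which is known in closed form \cite{Macdonald}:
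\begin{equation}
W_R=\frac{w^{|R|}\,q^{2\sum_j(j-1)R'_j}}{\prod_{b\in R}(1-q^{2h(b)})}+O(w^{|R|-2})\,.
\end{equation}

Combining this with \eqref{w}, we conclude that for integer $k$, for $|\ell|<k$ and for every diagram obeying \eqref{range},
\begin{equation}
\boxed{\;\big|W_R(i^\ell e^\mu)\big|=\prod_{b\in R}\frac{e^{2\mu/k}}{2\sin\frac{2\pi h(b)}{k}}\;\Big(1+O(e^{-4\mu/k})\Big)\;}
\label{strong}
\end{equation}
as $\mu\to\infty$. The leading term is the one proposed in \cite{HHMO,HO}, and the error has the size of one worldsheet instanton.

\section{Discussion}
\label{sec:disc}

The supermatrix model of \cite{DT} computes the 1/2 BPS loop as an integral over $N+M$ eigenvalues. Equation \eqref{main} evaluates this integral in terms of partition functions alone, with each box of the diagram probing the theory whose rank difference is shifted by the content of that box. The partition functions obey \eqref{bilinear}, which was the conjectural input in the recursive method of \cite{Nosaka} for computing them at integer level. Any such computation now gives the Wilson loops as well, by algebraic operations.

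Our results concern the matrix model, and we have taken its derivation by localization as given. We have treated the representations labeled by a single Young diagram. Their conjugates follow at zero mass by reversing the signs of all eigenvalues. For mixed tensor representations one could expand some of the points in \eqref{Chr} around zero, but we have not analyzed the convergence of the resulting integrals.

The estimate \eqref{strong} holds at fixed chemical potential, the ensemble which has been argued to be natural for semiclassical M2-branes \cite{mu}. The inverse Laplace transform of its leading term gives the ratio of Airy functions of \cite{HHMO,HO}. We have not bounded the error in that transform, which would require control away from the ray \eqref{ray}.

It would be interesting to apply the same method to longer quivers. Forty bilinear relations of $q$-Painlev\'e VI type have been proposed for a four-node $\cN=4$ theory \cite{MN}. That model is also built from Cauchy determinants and Gaussians, so both steps of Section~\ref{sec:model} may have counterparts there.

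\appendix

\section{Contours and convergence}

We first consider the insertion $\sigma^\alpha s_R$ with real $\alpha$. At $\epsilon>0$ we move the contours to
\begin{equation}
\lambda=s+i\theta(s)\,,\qquad\hat\lambda=s+i\hat\theta(s)\,,\qquad s\in\mathbb R\,,
\end{equation}
where $\theta$ and $\hat\theta$ are smooth and take constant values $\theta_\pm$ and $\hat\theta_\pm$ near $\pm\infty$. If $|\theta_\pm-\hat\theta_\pm|<1/2$, a common and sufficiently slow interpolation between these values ensures that
\begin{equation}
\sup_s\,|\theta(s)-\hat\theta(s+m_i)|<\tfrac12\,,\qquad i=1,2\,.
\label{gap}
\end{equation}
No pole of \eqref{Z} is then met as $(\theta,\hat\theta)$ is scaled up from zero, so the regulated integral is unchanged.

On these contours the regulator is bounded uniformly in $\epsilon\le1$. Up to constants, each $|\sinh|$ is bounded above, and each $|\cosh|$ below, by $e^{\pi|s-s'|}$, where $s$ and $s'$ are the real parts of the two eigenvalues. The Gaussians have moduli $e^{-2\pi ks\theta(s)}$ and $e^{2\pi ks\hat\theta(s)}$.

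To combine these bounds, let $n(\varsigma)$ and $\hat n(\varsigma)$ count the eigenvalues of each node whose real part lies beyond $\varsigma$, meaning above it for $\varsigma>0$ and below it for $\varsigma<0$. Put $j=n-\hat n$. A distance $|s-s'|$ is the length of the set of $\varsigma$ separating the two points. The separated pairs, counted positively within a node and negatively between nodes, number
\begin{equation}
n(N-n)+\hat n(M-\hat n)-n(M-\hat n)-\hat n(N-n)=-j^2-\ell j\,.
\end{equation}
For each monomial of $s_R$ the integrand is therefore at most a constant times $\exp(2\pi\int\Phi\,d\varsigma)$, with
\begin{equation}
\Phi=\begin{cases}
-j^2+(\alpha-\ell)j-k\theta_+n+k\hat\theta_+\hat n+\deg\,,&\varsigma>0\,,\\
-j^2-(\alpha+\ell)j+k\theta_-n-k\hat\theta_-\hat n\,,&\varsigma<0\,.
\end{cases}
\end{equation}
Here $\deg$ is the degree of the monomial in the $n+\hat n$ variables beyond $\varsigma$.

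To bound this degree, we split the variables into those beyond $\varsigma$ and the rest, so that $s_R=\sum_{S\subset R}s_S\,s_{R/S}$. A super Schur function $s_S$ of $(n|\hat n)$ variables vanishes unless $S$ lies in the union of the first $n$ rows and the first $\hat n$ columns. The first $\min(n,\hat n)$ principal hooks of $R$ have at most $h_R$ boxes each, and each further row or column has at most $R_1$ or $R'_1$. Hence
\begin{equation}
\deg\le nR_1+\hat nR'_1-\min(n,\hat n)=An+B\hat n+\tfrac12|j|\,,
\end{equation}
with $A=R_1-\frac12$ and $B=R'_1-\frac12$. For the empty diagram we take $A=B=0$. We now choose
\begin{equation}
\begin{aligned}
k\theta_+&=\alpha-\ell+A+\delta\,,&\qquad k\hat\theta_+&=\alpha-\ell-B-\delta\,,\\
k\theta_-&=\alpha+\ell-\delta\,,&k\hat\theta_-&=\alpha+\ell+\delta\,.
\end{aligned}
\label{choice}
\end{equation}
Because $A+B<k/2$, this is compatible with \eqref{gap} for small $\delta>0$. Since $j$ is an integer, it gives
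\begin{equation}
\Phi\le-j^2+\tfrac12|j|-\delta(n+\hat n)\le-\delta(n+\hat n)\,.
\end{equation}
The integrand thus decays exponentially in every eigenvalue, uniformly in $\epsilon$.

By dominated convergence, the limit $\epsilon\to0$ exists and equals the unregulated integral over the deformed contours. The bound survives a small change of $k$, so the limit is continuous in $k$. Moreover, the contours \eqref{choice} for a given $\alpha$ are those for $\alpha=0$ translated by $i\alpha/k$. On them \eqref{shift} is simply a change of variables.

Finally, at zero mass we need the insertions $D(e^{2\pi\xi})$ and $1/D(-e^{2\pi\xi})$, multiplied by a power of $\sigma$. They grow like $\sigma^{\pm1}$ when eigenvalues go to $+\infty$ and stay bounded when eigenvalues go to $-\infty$. The estimate above therefore applies with $A=B=0$ and with $\alpha$ replaced by $\alpha\pm1$ in the first line of \eqref{choice}.

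The only new poles are at $\hat\lambda\in\xi+i(\mathbb Z+\frac12)$ for the first insertion and at $\lambda\in\xi+i(\mathbb Z+\frac12)$ for the second. Adding a common compactly supported function to $\theta$ and $\hat\theta$ preserves \eqref{gap}, and lets us lead the relevant contour through the point $\xi$, between two consecutive poles. For $|\mathrm{Im}\,\xi|<1/2$ this does not change the integral, and for other $\xi$ it provides the analytic continuation. The regulated integrals are thus entire in $\xi$ and converge locally uniformly as $\epsilon\to0$. Translating the contours proves \eqref{shift} for them as well.

\end{document}
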